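\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Nbhd}{\mathbf{N}}
\newcommand{\pI}{\mathrm{I}}
\newcommand{\pII}{\mathrm{II}}
\newcommand{\SC}{\mathrm{SC}_\kappa}
\newcommand{\fSC}{f\mathrm{SC}_\kappa}
\newcommand{\Cho}{\mathrm{G}^s_\kappa}
\newcommand{\fCho}{f\mathrm{G}^s_\kappa}
\newcommand{\conc}{{}^\smallfrown}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Characterizations of generalized Polish spaces]{A short proof of the characterizations of generalized Polish spaces}
\author{Claude}
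\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. Agostini, Motto Ros and Schlicht showed that, for $\kappa$-additive spaces of weight at most $\kappa$, the completeness notions defined by long Choquet games agree with those defined by generalized metrics, and that they describe the closed and the superclosed subsets of $\pre{\kappa}{\kappa}$ up to homeomorphism. We give a short, self-contained proof of both characterizations. A winning strategy is used to mark certain nodes of a tree, and each point is coded by the list of its marked initial segments.
\end{abstract}

\maketitle

\section{Introduction}

Generalized descriptive set theory studies definable subsets of $\pre{\kappa}{\kappa}$ and of related spaces, where $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. Classically, Polish spaces can be defined either by a complete metric or by the strong Choquet game, and the zero-dimensional ones are the closed subsets of the Baire space up to homeomorphism (see \cite{Kec}). Both definitions have analogues at $\kappa$. One can use metrics with values in an ordered group $\GG$ \cite{Sik,Gal}, or one can let the game last $\kappa$ rounds \cite{CS}.

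The main result of Agostini, Motto Ros and Schlicht \cite[Theorems 2.20 and 2.30]{AMS}\footnote{Numbered references to \cite{AMS} and \cite{CS} follow the arXiv versions.} says how these notions are related. Up to homeomorphism, they give two classes of $\kappa$-additive spaces:
\begin{enumerate}[label=(\arabic*),leftmargin=2pc]
\item the $\GG$-Polish spaces, the $\kappa$-additive strong fair $\kappa$-Choquet spaces, the $G^\kappa_\delta$ subsets of $\pre{\kappa}{\kappa}$, and the \textbf{closed} subsets of $\pre{\kappa}{\kappa}$ all coincide;
\item the spherically complete $\GG$-Polish spaces, the $\kappa$-additive strong $\kappa$-Choquet spaces, and the \textbf{superclosed} subsets of $\pre{\kappa}{\kappa}$ all coincide.
\end{enumerate}
Our purpose is to give a simpler proof of these results, with all the equivalent conditions of the original statements (Theorems~\ref{thm:fair} and~\ref{thm:strong}). No result from the literature is assumed.

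The difficult step is to turn a winning strategy into a homeomorphism with a (super)closed set. The proof in \cite[Proposition 2.12]{AMS}, which refines that of Coskey and Schlicht \cite[Theorem 3.3]{CS}, builds a tree of runs together with a tree of partitions of the space. Each node of successor length carries a point and three clopen sets, and five conditions are maintained through a transfinite recursion.

We construct no partitions. We first embed the space in $\pre{\kappa}{2}$, ignoring the game. Then we go up the tree of the embedded set, and \emph{mark} a node whenever the strategy can be made to answer with a superset of the corresponding basic open set. The marked nodes below a given node are linearly ordered, so they determine a single position of the game. This makes the rule for marking a single inclusion (Proposition~\ref{prop:mark}). The required homeomorphism sends each point to the list of its marked initial segments (Proposition~\ref{prop:code}). The same marks also give short proofs of two further results of \cite{AMS}, on $G^\kappa_\delta$ subspaces and on retracts (Corollaries~\ref{cor:Gdelta} and~\ref{cor:retract}).

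Several ingredients come from earlier work. Coding points by runs against a fixed strategy is the idea of \cite{CS,AMS}, and the embedding in $\pre{\kappa}{2}$ is due to Sikorski \cite{Sik}. Attaching a canonical history to an open set is familiar from the construction of stationary strategies in games of length $\omega$ \cite{GT,DM}. The usefulness of bases whose members are nested or disjoint is well known from the theory of non-Archimedean spaces \cite{Nyi}. Describing a $G_\delta$ set as the set of sequences with infinitely many initial segments in a given set goes back at least to Landweber \cite{Lan}. Our contribution is the marking rule, which lets these ideas replace the construction in \cite{AMS}. We do not consider singular cardinals, for which see \cite{Ago}.

\section{Polish-like spaces}

\subsection{Trees, games, and metrics}

We work in $\mathsf{ZFC}$ and fix an uncountable cardinal $\kappa$ with $\kappa^{<\kappa}=\kappa$; in particular, $\kappa$ is regular. By a \emph{space} we mean a nonempty regular Hausdorff space. A space is \textbf{$\kappa$-additive} if every intersection of fewer than $\kappa$ open sets is open. A subset is $G^\kappa_\delta$ if it is an intersection of $\kappa$ open sets.

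Let $A$ be a nonempty set. We write $\lh(s)$ for the length of a sequence $s$, and $s\subseteq t$ if $s$ is an initial segment of $t$. The space $\pre{\kappa}{A}$ has as a basis the clopen sets $\Nbhd_s=\{x\in\pre{\kappa}{A}\mid s\subseteq x\}$ for $s\in\pre{<\kappa}{A}$. It is $\kappa$-additive, and it has weight $\leq\kappa$ when $|A|\leq\kappa$.

A \textbf{tree} is a set $T\subseteq\pre{<\kappa}{A}$ closed under initial segments. Its \textbf{body} $[T]$ consists of those $x\in\pre{\kappa}{A}$ whose proper initial segments all lie in $T$. The closed subsets of $\pre{\kappa}{A}$ are exactly the bodies of trees. A tree is \textbf{pruned} if each of its nodes has extensions in it of all greater lengths below $\kappa$. It is \textbf{${<}\kappa$-closed} if it contains a sequence of limit length $<\kappa$ whenever it contains all its proper initial segments. A tree with both properties is called \textbf{superclosed}, and so is its body.

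For $X\subseteq\pre{\kappa}{A}$ and a sequence $s$ of length $\leq\kappa$, put
\[
X_s=\{x\in X\mid s\subseteq x\},
\qquad
T_X=\{t\in\pre{<\kappa}{A}\mid X_t\neq\emptyset\}.
\]
The tree $T_X$ is always pruned, and the sets $X_t$ with $t\in T_X$ form a basis for $X$.

We consider two games on a space $X$, with the same moves. In round $\alpha<\kappa$, player $\pI$ plays a pair $(U_\alpha,x_\alpha)$ and player $\pII$ answers with a set $V_\alpha$ such that $x_\alpha\in V_\alpha\subseteq U_\alpha$. Both $U_\alpha$ and $V_\alpha$ must be relatively open subsets of $\bigcap_{\beta<\alpha}V_\beta$, which is read as $X$ when $\alpha=0$. If $X$ is $\kappa$-additive, all these sets are therefore open in $X$. The run \emph{stops early} if $\bigcap_{\alpha<\gamma}U_\alpha=\bigcap_{\alpha<\gamma}V_\alpha$ is empty for some limit $\gamma<\kappa$. If it does not, $\pII$ wins exactly when $\bigcap_{\alpha<\kappa}U_\alpha\neq\emptyset$. A run that stops early is won by $\pI$ in the \textbf{strong $\kappa$-Choquet game} $\Cho(X)$, and by $\pII$ in the \textbf{strong fair $\kappa$-Choquet game} $\fCho(X)$.

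We view a strategy $\sigma$ for $\pII$ as a function of the moves made so far by $\pI$. A sequence of moves of $\pI$ is \textbf{legal against $\sigma$} if it obeys the rules when $\pII$ answers according to $\sigma$. Note that a strategy winning $\Cho(X)$ also wins $\fCho(X)$.

\begin{definition}[\cite{CS,AMS}]
A space $X$ of weight $\leq\kappa$ is an \textbf{$\SC$-space} if $\pII$ has a winning strategy in $\Cho(X)$, and an \textbf{$\fSC$-space} if $\pII$ has a winning strategy in $\fCho(X)$.
\end{definition}

Let $\GG$ be any totally ordered Abelian group whose set $\GG^+$ of positive elements has coinitiality $\kappa$. Fix a strictly decreasing sequence $(r_\alpha)_{\alpha<\kappa}$ coinitial in $\GG^+$. A \textbf{$\GG$-metric} is a function $d$ with values in $\GG^+\cup\{0\}$ that satisfies the usual axioms for a metric. The balls $B(x,\varepsilon)=\{y\mid d(x,y)<\varepsilon\}$, for $\varepsilon\in\GG^+$, form a neighborhood basis at $x$ in the induced topology. We call $d$ \textbf{Cauchy-complete} if every Cauchy sequence of length $\kappa$ converges. We call it \textbf{spherically complete} if every $\subseteq$-decreasing sequence of balls has nonempty intersection, and \textbf{spherically ${<}\kappa$-complete} if this holds for sequences of length $<\kappa$.

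\begin{definition}[\cite{Gal,AMS}]
A space of weight $\leq\kappa$ is \textbf{$\GG$-Polish} if its topology is induced by a Cauchy-complete $\GG$-metric. It is a \textbf{spherically (${<}\kappa$-)complete $\GG$-Polish space} if that metric can also be chosen spherically (${<}\kappa$-)complete.
\end{definition}

\subsection{Basic facts}

The three lemmas of this subsection are standard. We include their proofs so that the argument is complete.

\begin{lemma}[Sikorski \cite{Sik}]\label{lem:sik}
Every $\GG$-metric space is $\kappa$-additive. Every $\kappa$-additive space $X$ of weight $\leq\kappa$ embeds in $\pre{\kappa}{2}$.
\end{lemma}

\begin{proof}
Fewer than $\kappa$ elements of $\GG^+$ always have a lower bound in $\GG^+$, and this gives the first assertion.

For the second, any open neighborhood $W_0$ of a point $x$ contains a clopen one: choose open sets $W_n\ni x$ with $\cl(W_{n+1})\subseteq W_n$ and take $\bigcap_{n<\omega}W_n$. Now fix a basis of size $\leq\kappa$, and for each pair of its members choose a clopen set lying between them, if there is one. This yields a clopen basis $\{D_\alpha\mid\alpha<\kappa\}$. Let $e(x)(\alpha)=1$ if $x\in D_\alpha$, and $e(x)(\alpha)=0$ otherwise. The map $e$ is injective because $X$ is Hausdorff, and continuous by $\kappa$-additivity. It is open onto its range because $e(D_\alpha)=\{z\in e(X)\mid z(\alpha)=1\}$.
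\end{proof}

\begin{lemma}\label{lem:closed}
Every nonempty closed $C\subseteq\pre{\kappa}{\kappa}$ is $G^\kappa_\delta$ and $\GG$-Polish. If $C$ is superclosed, then it is a spherically complete $\GG$-Polish space.
\end{lemma}

\begin{proof}
Write $C=[T]$, with $T$ superclosed if $C$ is. Then $C$ is the intersection, over $\alpha<\kappa$, of the open sets $\bigcup\{\Nbhd_s\mid s\in T,\ \lh(s)=\alpha\}$.

For distinct $x,y\in C$ let $d(x,y)=r_\alpha$, where $\alpha$ is least with $x(\alpha)\neq y(\alpha)$, and let $d(x,x)=0$. This is a $\GG$-metric. It induces the topology of $C$, since $B(x,\varepsilon)=C_{x\restriction\alpha}$ for the least $\alpha$ with $r_\alpha<\varepsilon$. Along a Cauchy sequence, the restrictions to each $\alpha<\kappa$ are eventually constant. The union of their eventual values lies in $[T]$ and is the limit of the sequence.

Suppose that $T$ is superclosed, and consider a decreasing sequence of balls $C_{s_i}$. The nodes $s_i\in T$ are pairwise comparable, so their union $s$ lies in $T\cup[T]$. Every node of $T$ extends to an element of $[T]$, using prunedness at successor steps and ${<}\kappa$-closure at limits. Hence $\bigcap_i C_{s_i}=C_s\neq\emptyset$.
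\end{proof}

\begin{lemma}\label{lem:balls}
Let $(Y,d)$ be a Cauchy-complete $\GG$-metric space, and let $X\subseteq Y$ be nonempty and $G^\kappa_\delta$. Then $\pII$ has a winning strategy in $\fCho(X)$. If $X=Y$ and $d$ is spherically ${<}\kappa$-complete, then $\pII$ has a winning strategy in $\Cho(X)$.
\end{lemma}

\begin{proof}
Write $X=\bigcap_{\alpha<\kappa}O_\alpha$ with each $O_\alpha$ open. Given a move $(U_\alpha,x_\alpha)$, the set $U_\alpha$ is open in $X$ by $\kappa$-additivity, so $U_\alpha=W_\alpha\cap X$ for some open $W_\alpha\subseteq O_\alpha$. Player $\pII$ chooses a ball $B_\alpha$ around $x_\alpha$ of radius $\leq r_\alpha$ with $\cl(B_\alpha)\subseteq W_\alpha$, and answers $B_\alpha\cap X$.

Suppose that the run does not stop early. For $\alpha\leq\beta$ we have $x_\beta\in B_\alpha$, so $d(x_\alpha,x_\beta)<r_\alpha$. Thus $(x_\alpha)_{\alpha<\kappa}$ is Cauchy, and its limit belongs to every $\cl(B_\alpha)$. The limit therefore lies in every $W_\alpha$, hence in $X$, and hence in every $U_\alpha$. Under the additional hypothesis, the answers of $\pII$ form a decreasing sequence of balls, so the run cannot stop early.
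\end{proof}

\section{Characterizations of $\kappa$-additive Polish-like spaces}

\subsection{Marks and codes}

We begin by replacing a winning strategy with a set of nodes.

\begin{proposition}\label{prop:mark}
Let $X\subseteq\pre{\kappa}{A}$ be nonempty, and suppose that $\pII$ has a winning strategy in $\fCho(X)$. Then there is $M\subseteq T_X$ such that:
\begin{enumerate}[label=\upshape(M\arabic*),leftmargin=3pc,series=marks]
\item\label{M1} every $x\in X$ has $\kappa$ many initial segments in $M$;
\item\label{M2} the union of any strictly increasing sequence in $M$ of length $\kappa$ lies in $X$.
\end{enumerate}
If $\pII$ has a winning strategy in $\Cho(X)$, we can also ensure that:
\begin{enumerate}[label=\upshape(M\arabic*),leftmargin=3pc,start=3]
\item\label{M3} the union of any strictly increasing sequence in $M$ of limit length $<\kappa$ lies in $T_X$.
\end{enumerate}
\end{proposition}

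\begin{proof}
Let $\sigma$ be the given strategy, and call the elements of $M$ \emph{marked}. By recursion on $\lh(s)$ we decide whether $s\in T_X$ is marked, and if it is we choose a point $x_s$. For any sequence $s$ whose proper initial segments have been treated, put
\[
s^-=\bigcup\{t\in M\mid t\subsetneq s\},
\qquad
p(s)=\big\langle (X_{t^-},x_t)\mid t\in M,\ t\subsetneq s\big\rangle ,
\]
where $p(s)$ is listed by increasing length of $t$. Both are empty if there is no such $t$. We mark $s\in T_X$ if and only if some $x\in X_{s^-}$ satisfies
\begin{equation}\label{eq:mark}
X_s\subseteq\sigma\big(p(s)\conc(X_{s^-},x)\big),
\end{equation}
and in that case we let $x_s$ be one such $x$.

For \eqref{eq:mark} to make sense, we check inductively that $p(s)\conc(X_{s^-},x)$ is legal against $\sigma$ for every $x\in X_{s^-}$. The initial segments of $p(s)$ of successor length are the sequences $p(t)\conc(X_{t^-},x_t)$ for marked $t\subsetneq s$. Each is legal by the inductive hypothesis, and by \eqref{eq:mark} the answer to it contains $X_t\supseteq X_{s^-}$. So the open set $X_{s^-}$ is contained in all previous answers, as required.

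Suppose that \ref{M1} fails for $x\in X$. By regularity of $\kappa$, there is $s\subsetneq x$ such that no $t$ with $s\subseteq t\subsetneq x$ is marked. All these $t$ have $t^-=s^-$ and $p(t)=p(s)$. The answer $\sigma(p(s)\conc(X_{s^-},x))$ is a neighborhood of $x$, so it contains $X_t$ for one of them. That $t$ is then marked, a contradiction.

Finally, let $z$ be the union of a strictly increasing sequence in $M$ of limit length $\gamma\leq\kappa$. Then $p(z)$ is legal against $\sigma$ and has limit length, equal to $\kappa$ if $\gamma=\kappa$. The nodes $t^-$, for marked $t\subsetneq z$, have union $z$. Hence the intersection of the sets played by $\pI$ in $p(z)$ is $X_z$. Since $\sigma$ is winning, $X_z\neq\emptyset$ when $\gamma=\kappa$, which is \ref{M2}. If $\sigma$ wins $\Cho(X)$, then $X_z\neq\emptyset$ also when $\gamma<\kappa$, which is \ref{M3}.
\end{proof}

The second step does not involve the game.

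\begin{proposition}\label{prop:code}
Let $X\subseteq\pre{\kappa}{A}$ be nonempty, and let $M\subseteq T_X$ satisfy \ref{M1} and \ref{M2}. For $x\in X$, let $f(x)\in\pre{\kappa}{M}$ list the initial segments of $x$ that lie in $M$, by increasing length. Then $f$ is a homeomorphism onto a closed set $C\subseteq\pre{\kappa}{M}$. If \ref{M3} holds, then $C$ is superclosed.
\end{proposition}

\begin{proof}
For an increasing sequence $a$ of elements of $M$, let $\bar a$ be the union of its entries. By \ref{M1}, the list $f(x)$ has length $\kappa$ and its entries have union $x$. So $f$ is a bijection onto $C=f(X)$.

If $s\in M$ and $s\subseteq x$, the position of $s$ in $f(x)$ is the order type of $\{t\in M\mid t\subsetneq s\}$, which does not depend on $x$. Therefore, for all $a\in T_C$ and $x\in X$,
\begin{equation}\label{eq:code}
a\subseteq f(x)\iff \bar a\subseteq x .
\end{equation}
In other words, $f(X_{\bar a})=C_a$. As $a$ ranges over $T_C$, the sets $C_a$ form a basis for $C$, and by \ref{M1} the sets $X_{\bar a}$ form a basis for $X$. Hence $f$ is a homeomorphism.

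Let $a$ be a sequence of limit length $\gamma\leq\kappa$ whose proper initial segments all lie in $T_C$. Then $a$ is a strictly increasing sequence in $M$. If $\gamma=\kappa$, or if \ref{M3} holds, there is $x\in X$ with $\bar a\subseteq x$. Applying \eqref{eq:code} to the proper initial segments of $a$ gives $a\subseteq f(x)$. For $\gamma=\kappa$ this shows that $C=[T_C]$. For $\gamma<\kappa$ it shows that, under \ref{M3}, the pruned tree $T_C$ is ${<}\kappa$-closed.
\end{proof}

\subsection{The equivalences}

Both characterizations now follow.

\begin{theorem}[{\cite[Theorem 2.20]{AMS}}]\label{thm:fair}
The following conditions on a space $X$ are equivalent:
\begin{enumerate}[label=\upshape(\alph*),leftmargin=2pc]
\item $X$ is $\GG$-Polish;
\item $X$ is a $\kappa$-additive $\fSC$-space;
\item $X$ embeds in $\pre{\kappa}{\kappa}$ as a $G^\kappa_\delta$ set;
\item $X$ embeds in $\pre{\kappa}{\kappa}$ as a closed set.
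\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:closed}, (d) implies both (a) and (c). Under either (a) or (c), the space $X$ is $\kappa$-additive and has weight $\leq\kappa$. So (b) follows from Lemma~\ref{lem:balls}, with $Y=X$ in the first case and $Y=\pre{\kappa}{\kappa}$ in the second.

Assume (b). By Lemma~\ref{lem:sik} we may suppose that $X\subseteq\pre{\kappa}{2}$. Propositions~\ref{prop:mark} and~\ref{prop:code} give a set $M\subseteq\pre{<\kappa}{2}$ and a homeomorphism of $X$ onto the body of a tree on $M$. Since $|M|\leq\kappa$, we can identify $M$ with a subset of $\kappa$, and (d) follows.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.30]{AMS}}]\label{thm:strong}
The following conditions on a space $X$ are equivalent:
\begin{enumerate}[label=\upshape(\alph*),leftmargin=2pc]
\item $X$ is a $\kappa$-additive $\SC$-space;
\item $X$ is a $\GG$-Polish $\SC$-space;
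\item $X$ is a spherically ${<}\kappa$-complete $\GG$-Polish space;
\item $X$ is a spherically complete $\GG$-Polish space;
\item $X$ embeds in $\pre{\kappa}{\kappa}$ as a superclosed set.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (e)$\Rightarrow$(d) is Lemma~\ref{lem:closed}, and (d)$\Rightarrow$(c) is trivial. Lemma~\ref{lem:balls} gives (c)$\Rightarrow$(b), and Lemma~\ref{lem:sik} gives (b)$\Rightarrow$(a). For (a)$\Rightarrow$(e), repeat the last paragraph of the preceding proof. This time $M$ can be chosen to satisfy \ref{M3}, so the tree obtained is superclosed.
\end{proof}

As observed in \cite{AMS}, it follows that neither class depends on the group $\GG$.

\section{Final remarks}

It may be useful to record which parts of the proof in \cite{AMS} have been removed. There, the strategy is first modified so that it answers with members of a fixed basis. This is unnecessary here, because \eqref{eq:mark} asks only for an inclusion. Next, the possible answers at each position are enumerated, made pairwise disjoint, and split along a further basic set, and the resulting pieces are fed back into the game. Here, disjointness is automatic, because incomparable nodes give disjoint sets. No splitting is needed either, because the marked initial segments of a point are cofinal in it. The proofs of Propositions~\ref{prop:mark} and~\ref{prop:code} also use no cardinal arithmetic and no bound on the weight, but only the regularity of $\kappa$.

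Since the marks are placed in the tree of an arbitrary embedding, they also show how a subspace sits in the surrounding space. In \cite{AMS}, the next result is derived from an extension theorem for continuous functions (see \cite[Proposition 2.24 and Corollary 2.25]{AMS}, and also \cite{Gal}).

\begin{corollary}\label{cor:Gdelta}
If $X$ is a $\kappa$-additive space of weight $\leq\kappa$, then every $\fSC$-subspace $Y$ of $X$ is $G^\kappa_\delta$ in $X$.
\end{corollary}

\begin{proof}
Assume that $X\subseteq\pre{\kappa}{2}$, and apply Proposition~\ref{prop:mark} to $Y$. By \ref{M1} and \ref{M2},
\[
Y=\bigcap_{\alpha<\kappa}\ \bigcup\{\Nbhd_s\mid s\in M,\ \lh(s)\geq\alpha\}.\qedhere
\]
\end{proof}

The last corollary contains \cite[Corollary 2.14]{AMS}. The proof there combines two strategies to embed $X$ and $Y$ simultaneously, and then applies the retraction theorem for superclosed sets of L\"ucke and Schlicht \cite[Proposition 1.3]{LS}. With marks, the usual construction of a retraction onto the body of a tree applies directly.

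\begin{corollary}\label{cor:retract}
If $X$ is a $\kappa$-additive space of weight $\leq\kappa$, then every closed $\SC$-subspace $Y$ of $X$ is a retract of $X$.
\end{corollary}

\begin{proof}
Assume that $X\subseteq\pre{\kappa}{2}$, and let $M\subseteq T_Y$ satisfy \ref{M1}--\ref{M3} for $Y$. Choose $y_u\in Y_u$ for each $u\in T_Y$. For $z\in X\setminus Y$, let $z^-$ be the union of the initial segments of $z$ that lie in $M$. By \ref{M2} there are fewer than $\kappa$ of them. So $z^-\in T_Y$: this is clear if there are none or there is a longest one, and otherwise it is \ref{M3}. Put $\rho(z)=y_{z^-}$, and let $\rho$ be the identity on $Y$.

For $s\in M$ we have $\rho(X_s)\subseteq Y_s$, so by \ref{M1} the map $\rho$ is continuous at every point of $Y$. Since $Y$ is closed in $X$, each $z\in X\setminus Y$ has a proper initial segment $t$ with $Y_t=\emptyset$. No element of $M$ extends $t$, so $\rho$ is constant on the neighborhood $X_t$ of $z$.
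\end{proof}

\end{document}
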